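\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Reg}{\operatorname{\mathbf{reg}}_B}
\newcommand{\Lreg}{\textbf{\upshape fiber-reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\M}{\mathfrak M}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
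\newcommand{\kk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\e}{\mathbf e}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bdelta}{\boldsymbol\delta}
\newcommand{\beps}{\boldsymbol\epsilon}
\newcommand{\sIn}{\mathsf{in}}
\newcommand{\sOut}{\mathsf{out}}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}

\begin{document}

\title[Sharp bounds for multigraded regularity]{Sharp bounds for multigraded regularity from the minimal free resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finitely generated multigraded module over the coordinate ring of $\PP^{N_1}\times\dots\times\PP^{N_k}$. H\`a enclosed the multigraded regularity of $F$ between two regions. We replace both by optimal ones, which answers a question of his. We then bound all minimal elements of the regularity. If the minimal free resolution of $F$ has total rank $\beta$ and shifts in $[0,w]^k$, the $l$th coordinate of a minimal element is $O((\beta w)^{E_l})$, where $E_l=\max_{j\ne l}\prod_{i\ne j,l}(N_i+1)$. The exponent is attained for every product of projective spaces and every $l$. It equals $1$ for two factors and $2^{k-2}$ for $(\PP^1)^k$.
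\end{abstract}
\maketitle

\section{Introduction}

\subsection{Objective.}
Over a standard graded polynomial ring, Castelnuovo--Mumford regularity can be read from the shifts in a minimal free resolution \cite{eg}. Over the coordinate ring of a product of projective spaces, regularity is a region with many corners, and the shifts no longer determine it. The purpose of this paper is to find out exactly how much control the resolution retains.

Let $X=\PP^{N_1}\times\dots\times\PP^{N_k}$ over an infinite field $\kk$, with $k\ge2$ and all $N_l\ge1$. Put $d_l=N_l+1$ and $D=\dim X$. Let $S=\kk[x_{l,j}\mid 1\le l\le k,\ 1\le j\le d_l]$, where $\deg x_{l,j}=\e_l\in\ZZ^k$. Let $\M_l=(x_{l,1},\dots,x_{l,d_l})$ and $B=\bigcap_l\M_l$. Throughout, $F$ is a nonzero finitely generated $\ZZ^k$-graded $S$-module and $\F$ is its sheaf on $X$. We write $|\n|$ for the sum of the coordinates of $\n$ and $\n^+$ for its positive part.

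\begin{defn}[Maclagan--Smith \cite{ms}]
The module $F$ is \emph{$\m$-regular} if
\begin{enumerate}
\item $H^0_B(F)_\n=0$ whenever $\n\ge\m$ and $\n\ne\m$, and
\item $H^j_B(F)_\n=0$ whenever $j\ge1$ and $|(\m-\n)^+|<j$.
\end{enumerate}
The set of all such $\m$ is denoted by $\Reg(F)$. It is stable under adding $\NN^k$.
\end{defn}

\begin{defn}
Let $\GG$ be the minimal free resolution of $F$. An \emph{$i$th Betti degree} of $F$ is a vector $\bb$ such that $S(-\bb)$ is a summand of $G_i$. The \emph{resolution regularity vector} $\brho(F)$ of \cite{sv} has coordinates
\[\rho_l(F)=\max\{b_l-i\mid i\ge0,\ \bb\text{ an $i$th Betti degree}\}.\]
For positive integers $\beta$ and $w$, we say that $F$ has \emph{size $(\beta,w)$} if $\sum_i\rank G_i\le\beta$ and all Betti degrees lie in $[0,w]^k$. After a twist, every module has a size.
\end{defn}

Let $\delta$ be the projective dimension of $F$. The main theorem of H\`a \cite[Theorem 4.2.1]{ha} is the pair of inclusions
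\begin{equation}\label{eq:ha}
\bigcup_{\q\in\NN^k,\ |\q|=\delta}\big(\brho(F)+\delta\one-\q+\NN^k\big)\ \subseteq\ \Reg(F)\ \subseteq\ \mathbf r^{\mathbb L}(F)+\NN^k .
\end{equation}
Here $\mathbf r^{\mathbb L}(F)$ is built from the $a$-invariants of $F$ along the fibers of the projections of $X$; see \S\ref{sub:outer}. For modules with $B$-torsion, see Remark \ref{rem:torsion}. Sidman and Van Tuyl \cite{sv} proved a similar inner bound.

Finer inner bounds use all the Betti degrees. They are due to Maclagan and Smith \cite{ms}, Botbol and Chardin \cite{bc}, and Bruce, Cranton Heller and Sayrafi \cite{bcs1}. By \cite[Theorems A and C]{bcs1}, a module with $H^0_B(F)=0$ is $\m$-regular as soon as
\begin{equation}\label{eq:betti}
\sum_{l\in I}(b_l-m_l-1)\le i-1\quad\text{for all $i$, all $i$th Betti degrees $\bb$ and all $I\ne\emptyset$.}
\end{equation}
The same paper characterizes $\m$-regularity by the resolution of the truncation $F_{\ge\m}$, and shows that the Betti numbers of $F$ do not determine $\Reg(F)$. An outer bound for faithful modules, in terms of the degrees of their generators, is given in \cite{bcs2}. Chardin and Holanda \cite{ch} treat the companion problem for the $a^*$-invariant.

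These results allow one to test any single degree, but infinitely many degrees may lie between the inner and the outer bound. Dickson's lemma shows that $\Reg(F)$ has finitely many minimal elements without saying where they are. Searches such as that of \cite{cn} for linear truncations are therefore run in a prescribed finite region. We know of no earlier bound on the minimal elements of $\Reg(F)$ for a general module.

\subsection{Results and techniques.}
We first make both sides of \eqref{eq:ha} optimal. Theorem \ref{thm:inner} and Corollary \ref{cor:inner} determine, for every $X$ and $\delta$, the set of all $\bv$ such that $\brho(F)+\bv\in\Reg(F)$ for every $F$ of projective dimension at most $\delta$. For modules without $B$-torsion and $\delta\ge1$, this set is defined by
\[\sum_{l\in I}v_l\ \ge\ \sum_{l\in I}c_l-\max_{l\in I}c_l\quad(I\ne\emptyset),\qquad\text{where } c_l=\min\{\delta,N_l\}-1.\]
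The inclusion follows from \eqref{eq:betti} and a short lemma on Betti degrees; the new point is that it cannot be improved. Theorem \ref{thm:outer} computes, for every $F$, the smallest orthant containing $\Reg(F)$. It gives a positive answer to \cite[Question 4.2.8]{ha}.

Our main result concerns the whole region. Put
\[E_l=\max_{j\ne l}\ \prod_{i\ne j,l}(N_i+1).\]
We prove in Theorem \ref{thm:cutoff} that for every $F$ of size $(\beta,w)$ and every $\m\in\ZZ^k$,
\begin{equation}\label{eq:main}
\m\in\Reg(F)\iff\min(\m,\bu)\in\Reg(F),\qquad\text{where } u_l=(2^{D+1}\beta w)^{E_l}.
\end{equation}
No hypothesis on $F$ is needed. When $\F\ne0$, the region is thus generated by its points in the explicit box $\zero\le\m\le\bu$.

Theorem \ref{thm:sharp} shows that \eqref{eq:main} is optimal up to a constant depending only on $X$. For every $X$, every $l$ and all large $\beta$ and $w$, some torsion-free module of projective dimension one and size $(\beta,w)$ has a minimal regular degree with $m_l\ge c(\beta w)^{E_l}$. In particular the ranks in the resolution, which play no role in the $\ZZ$-graded theory, cannot be left out. The growth is doubly exponential in the number of factors.

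To prove \eqref{eq:main}, we fix some coordinates of $\m$ and let the others grow. The truncation criterion of \cite{bcs1}, extended to modules with torsion, turns regularity into exactness of the low end of certain free complexes over the remaining variables. Minors of the differentials then bound the degree in which exactness begins, linearly in the ranks. We release the coordinates one at a time, as in the work of Rackoff \cite{ra} and of Valk and Jantzen \cite{vj} on vector addition systems. The examples use reversible counter machines encoded by binomials, an idea that goes back to Lipton \cite{li} and to Mayr and Meyer \cite{mm}. The exact exponent is reached by passing through the finite covers $(\PP^1)^N\to\PP^N$.

\subsection{Outline of the paper.}
Section \ref{sec:prelim} fixes notation and proves two vanishing lemmas. Section \ref{sec:bounds} gives the optimal inner bound in \S\ref{sub:inner} and the optimal outer bound in \S\ref{sub:outer}. In Section \ref{sec:cutoff} we establish a Koszul criterion for regularity (\S\ref{sub:koszul}) and an effective exactness lemma (\S\ref{sub:exact}), and deduce \eqref{eq:main} in \S\ref{sub:cutoff}. Section \ref{sec:sharp} constructs the examples.

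\section{Preliminaries}\label{sec:prelim}

In this section we collect notation and the facts on local cohomology that we need.

\subsection{Notation.}
Let $[k]=\{1,\dots,k\}$. Vectors are compared, and their minima are taken, coordinatewise. For $J\subseteq[k]$, let $J^c$ be its complement, let $N_J=\sum_{l\in J}N_l$, and let $\m_J=(m_l)_{l\in J}$. Let $S_J$ be the polynomial ring in the blocks of variables indexed by $J$, with irrelevant ideal $B_J$. The \emph{$l$-degree} of an element is the $l$th coordinate of its degree. For $\n\in\ZZ^{J^c}$, the \emph{slice}
\[F_{(*,\n)}=\bigoplus_{\p\in\ZZ^J}F_{(\p,\n)}\]
is a finitely generated $S_J$-module, and $\GG_{(*,\n)}$ is a free resolution of it.

We call $F$ \emph{strictly $\m$-regular} if it is $\m$-regular and $H^0_B(F)_\m=0$. Equivalently, $H^j_B(F)_\n=0$ whenever $|(\m-\n)^+|<\max\{j,1\}$. We use these notions over $S_J$ as well, including the case $|J|=1$.

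\subsection{Two vanishing lemmas.}
By the K\"unneth formula, $H^q_B(S(-\bb))_\n\ne0$ if and only if there is a nonempty $I\subseteq[k]$ with
\begin{equation}\label{eq:kunneth}
q=N_I+1,\qquad n_l\le b_l-d_l\ \ (l\in I),\qquad n_l\ge b_l\ \ (l\notin I).
\end{equation}
We combine this with the spectral sequence
\begin{equation}\label{eq:ss}
H^q_B(G_i)\Longrightarrow H^{q-i}_B(F).
\end{equation}
In particular $H^j_B(F)=0$ for $j>D+1$. The first lemma is known \cite{bc,bcs1}, and it holds also for $k=1$.

\begin{lemma}\label{lem:betti}
If $\m$ satisfies \eqref{eq:betti}, then $H^j_B(F)_\n=0$ whenever $|(\m-\n)^+|<j$.
\end{lemma}

\begin{proof}
If $H^j_B(F)_\n\neq0$, then \eqref{eq:kunneth} holds with $q=i+j$ for some $i$th Betti degree $\bb$ and some $I$. Hence
\[\sum_{l\in I}(m_l-n_l)\ge N_I-\sum_{l\in I}(b_l-m_l-1)\ge N_I+1-i=j.\qedhere\]
\end{proof}

The module $S$ has local cohomology with support in $\M_l$ only in position $d_l$. Therefore $H^j_{\M_l}(F)=H_{d_l-j}(H^{d_l}_{\M_l}(\GG))$. It follows that the part of $H^j_{\M_l}(F)$ of any fixed $l$-degree is finitely generated over $S_{[k]\setminus\{l\}}$, and that
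\begin{equation}\label{eq:block}
H^j_{\M_l}(F)_\n=0\quad\text{for } n_l>\rho_l(F)-j.
\end{equation}
The second lemma uses Mayer--Vietoris sequences in the manner of \cite{ha}.

\begin{lemma}\label{lem:slice}
Let $\emptyset\ne J\subsetneq[k]$, and let $\bv\in\ZZ^{J^c}$ satisfy $v_l>\rho_l(F)$ for all $l\in J^c$.
\begin{enumerate}
\item $H^j_B(F)_{(*,\n)}\cong H^j_{B_J}(F_{(*,\n)})$ for all $j$ and all $\n\ge\bv$.
\item If $F$ is $\m$-regular, then $F_{(*,\n)}$ is strictly $\m_J$-regular for all $\n\gg\zero$.
\item If $F_{(*,\n)}$ is strictly $\p$-regular for all $\n\ge\bv$, then $F$ is $(\p,\bv+D\one)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be an ideal generated by monomials of $l$-degree zero. By \eqref{eq:block} and the spectral sequence $H^p_{\mathfrak a}(H^q_{\M_l}(F))\Rightarrow H^{p+q}_{\mathfrak a+\M_l}(F)$, all the modules $H^j_{\M_l}(F)$ and $H^j_{\mathfrak a+\M_l}(F)$ vanish in $l$-degrees greater than $\rho_l(F)$. In these degrees the Mayer--Vietoris sequence gives $H^j_{\mathfrak a}(F)\cong H^j_{\mathfrak a\cap\M_l}(F)$. We may thus remove the ideals $\M_l$, $l\in J^c$, from $B$ one at a time. The \v Cech complex on the generators of $B_J$ respects slices, so (1) follows.

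For (2), apply (1) with $\n\ge\bv$ and $\n\ge\m_{J^c}+\one$. For (3), only $j\le D+1$ matters. Every degree to be checked then has $J^c$-part at least $\bv$, so (1) applies.
\end{proof}

\section{Optimal inner and outer bounds}\label{sec:bounds}

In this section we find the best possible form of each inclusion in \eqref{eq:ha}.

\subsection{The resolution regularity vector.}\label{sub:inner}
We refine the projective dimension $\delta$ by setting
\[\delta_l(F)=\max\{i\mid\Tor_i^S(F,S/\M_l)\ne0\}.\]
Then $0\le\delta_l(F)\le\min\{\delta,d_l\}$, and $\delta_l(F)=d_l$ exactly when $(0:_F\M_l)\ne0$. Thus $H^0_B(F)=0$ if and only if $\delta_l(F)\le N_l$ for all $l$.

\begin{lemma}\label{lem:cap}
Every $i$th Betti degree $\bb$ satisfies $b_l\le\rho_l(F)+\min\{i,\delta_l(F)\}$.
\end{lemma}

\begin{proof}
The part of $\GG/\M_l\GG$ of $l$-degree $b_l$ is a direct summand. It is a minimal complex of free $S/\M_l$-modules, nonzero in position $i$. Let $i_0\le i$ be its lowest nonzero position. Then $b_l\le\rho_l(F)+i_0$. By Nakayama's lemma the complex has homology in position $i_0$, so $i_0\le\delta_l(F)$.
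\end{proof}

For an integer vector $\bdelta$ with $0\le\delta_l\le d_l$, put $c_l=\max\{\delta_l-1,0\}$. Let $\cP(\bdelta)$ be the set of $\bv\in\ZZ^k$ such that
\begin{equation}\label{eq:P}
\sum_{l\in I}v_l\ge\sum_{l\in I}c_l-\max_{l\in I}c_l\ \text{ for all } I\ne\emptyset,\qquad v_l\ge1\ \text{ whenever }\delta_l=d_l.
\end{equation}
Taking $|I|=1$ shows that $\cP(\bdelta)\subseteq\NN^k$. The set $\cP(\bdelta)$ shrinks as $\bdelta$ increases.

\begin{theorem}\label{thm:inner}
For every $F$ we have
\[\brho(F)+\cP(\bdelta(F))\subseteq\Reg(F).\]
For every $\bdelta$ with $0\le\delta_l\le d_l$, equality holds for some $F$ with $\bdelta(F)=\bdelta$ and projective dimension $\max_l\delta_l$.
\end{theorem}

\begin{proof}
Twist so that $\brho(F)=\zero$, and let $\m\in\cP(\bdelta(F))$. Let $\bb$ be an $i$th Betti degree. Given $I\neq\emptyset$, choose $l_0\in I$ with $c_{l_0}$ maximal. Lemma \ref{lem:cap} gives
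\[\sum_{l\in I}(b_l-1)\le i-1+\sum_{l\in I\setminus\{l_0\}}c_l\le i-1+\sum_{l\in I}m_l,\]
so Lemma \ref{lem:betti} applies. If $H^0_B(F)_\n\ne0$, then \eqref{eq:kunneth} and Lemma \ref{lem:cap} give an $l$ with $n_l\le\delta_l(F)-d_l<m_l$. Hence $F$ is $\m$-regular.

Now fix $\bdelta$ and let $s=\max_l\delta_l$. Put
\[F=S\oplus S/(f_1,\dots,f_s),\qquad f_j=\prod_{l:\ \delta_l\ge j}x_{l,j}.\]
The $f_j$ form a regular sequence. Their Koszul complex shows that $\brho(F)=\zero$ and that $F$ has projective dimension $s$. Modulo $\M_l$, the first $\delta_l$ of them vanish and the rest remain a regular sequence. So $\bdelta(F)=\bdelta$.

Let $\m\in\Reg(F)$. The summand $S$ forces $\m\ge\zero$. It therefore suffices to check \eqref{eq:P} for sets $I$ on which all $\delta_l\ge1$. Fix such an $I$. Let $t=\max_{l\in I}\delta_l$, let $f_j^I$ be the part of $f_j$ lying in $S_I$, and put $F^I=S_I/(f_1^I,\dots,f_t^I)$.

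We claim that $F^I$ is $\m_I$-regular, and strictly so if $I\ne[k]$. This is clear for $I=[k]$. Otherwise take a monomial $\mu\in S_{I^c}$ of degree $\n\gg\zero$ that involves exactly the variables $x_{l,j}$ with $l\notin I$ and $j\le\min\{t,d_l\}$. The submodule $S_I\mu$ of $(S/(f_1,\dots,f_s))_{(*,\n)}$ is a direct summand isomorphic to $F^I$. Lemma \ref{lem:slice}(2) proves the claim.

If $I=\{l\}$ and $\delta_l=d_l$, then $F^I=\kk$, and so $m_l\ge1$. Suppose that $|I|\ge2$. Apply \eqref{eq:ss} to the Koszul resolution of $F^I$ in degree $\p=(\delta_l-d_l)_{l\in I}\le\zero$. Consider the summand $S_I(-\bb)$ indexed by $\tau\subseteq\{1,\dots,t\}$. By \eqref{eq:kunneth}, it contributes only if $b_l=\delta_l$ on a nonempty set $I'\subseteq I$ and $b_l=0$ on $I\setminus I'$. The first condition forces $1\in\tau$, hence $\bb\ge\one$. So $I'=I$ and $\tau=\{1,\dots,t\}$, and this summand does contribute. The spectral sequence has a single nonzero term, and
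\[H^{N_I+1-t}_{B_I}(F^I)_\p\ne0 .\]
Since $|I|\ge2$, we have $t\le N_I$. Regularity now gives $|\m_I|-|\p|\ge N_I+1-t$. This says $|\m_I|\ge\sum_{l\in I}c_l-(t-1)$, which is \eqref{eq:P}.
\end{proof}

\begin{corollary}\label{cor:inner}
Fix $\delta\ge0$. The set of all $\bv$ such that $\brho(F)+\bv\in\Reg(F)$ for every $F$ of projective dimension at most $\delta$ is $\cP(\bdelta)$, where $\delta_l=\min\{\delta,d_l\}$. For the class of such $F$ with $H^0_B(F)=0$, the same holds with $\delta_l=\min\{\delta,N_l\}$.
\end{corollary}

\begin{proof}
Every module in the class has $\bdelta(F)\le\bdelta$, and the extremal module of Theorem \ref{thm:inner} belongs to the class.
\end{proof}

\begin{example}
Suppose that $H^0_B(F)=0$. For $k=2$ the optimal condition is $\bv\in\NN^2$ and $v_1+v_2\ge\min\{\delta,N_1,N_2\}-1$, whereas \eqref{eq:ha} requires $v_1+v_2\ge\delta$. Sidman and Van Tuyl \cite[Question 2.6]{sv} asked when $\brho(F)\in\Reg(F)$. By Corollary \ref{cor:inner}, this holds for all $F$ without $B$-torsion if and only if at most one $N_l$ exceeds $1$.
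\end{example}

\begin{remark}\label{rem:torsion}
The last condition in \eqref{eq:P} shows that the left inclusion of \eqref{eq:ha} needs a proviso concerning $H^0_B$. The module $F=S/\M_1$ has $\brho(F)=\zero$ and $H^0_B(F)=F$, so it is not $\m$-regular when $m_1=0$. For modules without $B$-torsion, the region of Theorem \ref{thm:inner} contains the inner region of \eqref{eq:ha}.
\end{remark}

\subsection{The fiber regularity vector.}\label{sub:outer}
Let $X^{[l]}$ be the product of the factors of $X$ other than the $l$th. Following \cite{ha}, let $a^i_{[l]}(F)$ be the maximum, over the points $\mathfrak p$ of $X^{[l]}$, of the $i$th $a$-invariant of the homogeneous localization $F_{(\mathfrak p)}$. Local cohomology commutes with localization. So $a^i_{[l]}(F)$ is the largest $q$ for which the part of $H^i_{\M_l}(F)$ of $l$-degree $q$ defines a nonzero sheaf on $X^{[l]}$, or $-\infty$ if there is no such $q$.

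The $l$th coordinate of $\mathbf r^{\mathbb L}(F)$ is $a^i_{[l]}(F)+i$ for the least $i$ that maximizes $a^i_{[l]}(F)$. The $l$th coordinate of $\Lreg(F)$ is $\max_i\{a^i_{[l]}(F)+i\}$. H\`a showed that $\Reg(F)\subseteq\Lreg(F)+\NN^k$ for Cohen--Macaulay modules and asked whether this always holds. Put
\[\varphi_l(F)=\max_i\big\{a^i_{[l]}(F)+\max\{i,1\}\big\}.\]
Then $\boldsymbol\varphi(F)\ge\Lreg(F)\ge\mathbf r^{\mathbb L}(F)$, and $\boldsymbol\varphi(F)=\Lreg(F)$ if $H^0_B(F)=0$.

\begin{theorem}\label{thm:outer}
For every $F$ and every $l$,
\[\{m_l\mid\m\in\Reg(F)\}=\{q\in\ZZ\mid q\ge\varphi_l(F)\}.\]
In particular $\m\ge\Lreg(F)$ for all $\m\in\Reg(F)$. If $H^0_B(F)=0$, then $\Lreg(F)+\NN^k$ is the smallest translate of $\NN^k$ containing $\Reg(F)$.
\end{theorem}

\begin{proof}
Fix $q$. Consider the parts of the modules $H^i_{\M_l}(F)$ of $l$-degree $q'$, for $q'>q-\max\{i,1\}$. By \eqref{eq:block} only finitely many are nonzero, and each is finitely generated. We have $q\ge\varphi_l(F)$ if and only if all of them define the zero sheaf, that is, vanish in all degrees $\n\gg\zero$. With $J=\{l\}$, this says that $F_{(*,\n)}$ is strictly $q$-regular for $\n\gg\zero$. Now apply parts (2) and (3) of Lemma \ref{lem:slice}.
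\end{proof}

\begin{remark}\label{rem:positive}
If $F$ has size $(\beta,w)$ and $\F\ne0$, then $\Reg(F)\subseteq\NN^k$. Indeed, for $J=\{l\}$ there are nonzero slices $F_{(*,\n)}$ with $\n$ arbitrarily large. They are generated in nonnegative degrees, so their $\ZZ$-graded regularity is nonnegative.
\end{remark}

\section{The minimal elements of multigraded regularity}\label{sec:cutoff}

In this section we prove \eqref{eq:main}. The main step is an effective form of Lemma \ref{lem:slice}(2).

\subsection{A Koszul criterion.}\label{sub:koszul}
In this subsection $k=1$ is allowed. Let $K_l$ be the Koszul complex on the variables of $S_{\{l\}}$, and let $K_l^{\le a}$ be its subcomplex in positions at most $a$. For $\ba\in\NN^k$ put
\[K^{\ba}=K_1^{\le a_1}\otimes_\kk\dots\otimes_\kk K_k^{\le a_k}.\]
This is a complex of free $S$-modules. In degree $\m+\ba$, the complex $F\otimes_S K^\ba$ is the Koszul complex of $F_{\ge\m}$ on all the variables. Hence
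\begin{equation}\label{eq:trunc}
H_j(F\otimes K^\ba)_{\m+\ba}=\Tor_j^S(F_{\ge\m},\kk)_{\m+\ba}.
\end{equation}
Let $\sigma(\ba)$ be the number of nonzero coordinates of $\ba$. For $\ba\ne\zero$, we say that $F$ \emph{passes the test $(\m,\ba)$} if \eqref{eq:trunc} vanishes for all $j\le|\ba|-\sigma(\ba)$.

When $H^0_B(F)=0$, the next proposition holds with the tests (A) alone, and it is then \cite[Theorem A]{bcs1}. Our treatment of these tests follows that paper and \cite{bes}. We add the tests (B) because passing to $F/H^0_B(F)$ would lose control of the size.

\begin{proposition}\label{prop:tests}
The module $F$ is strictly $\m$-regular if and only if it passes the following tests:
\begin{enumerate}
\item[(A)] $(\m,\ba)$, for all nonzero $\ba\in\NN^k$;
\item[(B)] $(\m+\beps-\e_l,\ (d_l+1)\e_l)$, for all $l$ and all $\beps\in\{0,1\}^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\m=\zero$. A test (B) says that the Koszul complex of $F$ on the $l$th block of variables is exact in degree $\beps+d_l\e_l$.

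Suppose that $F$ is strictly $\zero$-regular. For $\n\ge\zero$, the sheaf $\F(\n)$ has no higher cohomology and $H^0(X,\F(\n))=F_\n$. The complex in (B) thus consists of the global sections of a bounded exact complex of acyclic sheaves, so it is exact.

For (A), the sheafification of $K^\ba$ is locally split. Its only homology is the bundle $\Omega^\ba=\Omega^{a_1}_{\PP^{N_1}}\boxtimes\dots\boxtimes\Omega^{a_k}_{\PP^{N_k}}$ in position $|\ba|$, which is zero if some $a_l>N_l$. After tensoring with $\F(\ba)$, all its terms are sums of sheaves $\F(\n)$ with $\n\geq\zero$. Therefore
\[H_j(F\otimes K^\ba)_\ba=H^{|\ba|-j}(X,\F\otimes\Omega^\ba(\ba)).\]
For $1\le a\le N$, the other half of the Koszul complex is a finite left resolution of $\Omega^a_{\PP^N}(a)$ whose $p$th term is a sum of copies of $\mathcal O(-1-p)$. So $\F\otimes\Omega^\ba(\ba)$ has a finite left resolution whose $p$th term is a sum of sheaves $\F(-\q)$ with $\q\in\NN^k$ and $|\q|=\sigma(\ba)+p$. For $i\ge\sigma(\ba)$ we have $H^{i+p}(X,\F(-\q))=H^{i+p+1}_B(F)_{-\q}=0$. Hence $H^i(X,\F\otimes\Omega^\ba(\ba))=0$, which is (A).

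Conversely, suppose that $F$ passes the tests. Let $M=F_{\ge\zero}$, with minimal free resolution $\GG'$. By (A), each $i$th Betti degree $\bb$ of $M$ is zero or satisfies
\begin{equation}\label{eq:quasi}
\sum_l(b_l-1)^+=|\bb|-\sigma(\bb)\le i-1.
\end{equation}
So Lemma \ref{lem:betti} applies to $M$ with $\m=\zero$. The module $F/M$ is $B$-torsion and vanishes in degrees $\n\ge\zero$. Thus $H^j_B(M)_\n=H^j_B(F)_\n$ if $j\ge2$ or $\n\ge\zero$. It remains to show that $H^0_B(M)=0$, or equivalently that for each $l$ the module
\[Z=(0:_M\M_l)(-d_l\e_l)\cong\Tor^S_{d_l}(M,S/\M_l)\cong H_{d_l}(\GG'/\M_l\GG')\]
is zero. Now $Z$ lives in $l$-degrees $q\ge d_l$. By \eqref{eq:quasi}, the part of $\GG'/\M_l\GG'$ of $l$-degree $q$ vanishes in positions below $q$. Hence $Z$ is a quotient of the part of $G'_{d_l}/\M_lG'_{d_l}$ of $l$-degree $d_l$. By \eqref{eq:quasi} again, that part is generated in degrees $d_l\e_l+\beps$ with $\beps\in\{0,1\}^k$. In these degrees $Z$ vanishes by (B).
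\end{proof}

\subsection{Effective exactness.}\label{sub:exact}
The following bound is linear in the ranks because the hypothesis covers all positions up to $t$.

\begin{lemma}\label{lem:exact}
Let $T$ be the coordinate ring of a product $Y$ of one or more projective spaces, and let $y=\dim Y$. Let $C$ be a bounded complex of finitely generated graded free $T$-modules in nonnegative positions, with generators of degrees between $\zero$ and $w\one$. Let $r\ge1$ satisfy $\sum_{j\le t}\rank C_j\le r$. If $H_j(C)_\n=0$ for all $j\le t$ and $\n\gg\zero$, then
\[H_j(C)_\n=0\quad\text{for all } j\le t\text{ and }\n\ge2^{y+1}rw\one.\]
\end{lemma}

\begin{proof}
The complex of sheaves $\widetilde C_{t+1}\to\dots\to\widetilde C_0\to0$ is exact, hence locally split. So for $j\le t$ the map $\partial_{j+1}$ has constant rank $r_j\le\rank C_j$ on $Y$. Its nonzero $r_j\times r_j$ minors have degree at most $r_jw\one$ and have no common zero on $Y$. Over the fraction field of $T$, every cycle in $C_j$ lies in the image of $\partial_{j+1}$. By Cramer's rule, each of these minors annihilates $H_j(C)$.

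Taking products over $j$, we see that the forms of degree $rw\one$ which annihilate $H_0(C),\dots,H_t(C)$ have no common zero on $Y$. Since $\kk$ is infinite, we can choose such forms $f_0,\dots,f_y$ with no common zero. Let $\mathfrak a$ be the ideal they generate.

Put $C^{(0)}=C$, and let $C^{(i+1)}$ be the cone of multiplication by $f_i^{2^i}$ on $C^{(i)}$. If $\mathfrak a^{2^i}$ annihilates $H_j(C^{(i)})$ for $j\le t$, then there are exact sequences
\[0\to H_j(C^{(i)})\to H_j(C^{(i+1)})\to H_{j-1}(C^{(i)})(-2^irw\one)\to0\qquad(j\le t),\]
and $\mathfrak a^{2^{i+1}}$ annihilates the middle term. By induction $H_j(C)$ embeds in $H_j(C\otimes K)$ for $j\le t$, where $K$ is the Koszul complex on $f_0,f_1^2,\dots,f_y^{2^y}$.

The sheafification of $K$ is exact. After a twist by $\n\ge(2^{y+1}-1)rw\one$, its terms are sums of line bundles of nonnegative degree, which are acyclic. So $K_\n$ is exact for these $\n$. Consequently $(C\otimes K)_\n$ is exact for $\n\ge2^{y+1}rw\one$.
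\end{proof}

\subsection{Bounding the minimal elements.}\label{sub:cutoff}
For the rest of this section $F$ has size $(\beta,w)$, and
\[\Lambda=2^{D+1}\beta w.\]
For $\m\in\ZZ^k$ and $J\subseteq[k]$ put
\[\Pi(\m,J)=\max\Big\{\prod_{i\in J\setminus\{l\}}(m_i^++1)^{N_i}\ \Big|\ l\in J,\ m_l<w\Big\},\]
with $\Pi(\m,J)=1$ if there is no such $l$. The omission of one factor from the product is what makes the final exponent sharp.

\begin{proposition}\label{prop:lift}
Let $\m\in\Reg(F)$ and $\emptyset\ne J\subsetneq[k]$. Then
\[\big(\m_J,\ \Lambda\,\Pi(\m,J)\one\big)\in\Reg(F).\]
\end{proposition}

\begin{proof}
Write $\Pi=\Pi(\m,J)$ and $T=S_{J^c}$. Fix one of the tests $(\m',\ba)$ of Proposition \ref{prop:tests} for the ring $S_J$ and the degree $\m_J$. Let $t=|\ba|-\sigma(\ba)$, so that $t<|\ba|$. Consider
\[C=(\GG\otimes_{S_J}K^\ba)_{(\m'+\ba,\,*)}.\]
A summand $S(-\bb)$ of $\GG$ contributes $(K^\ba)_{\m'+\ba-\bb_J}\otimes_\kk T(-\bb_{J^c})$. So $C$ is a bounded complex of finitely generated free $T$-modules, generated in degrees between $\zero$ and $w\one$. The slice $F_{(*,\n)}$ passes the test if and only if $H_j(C)_\n=0$ for all $j\le t$. By Lemma \ref{lem:slice}(2), this holds for $\n\gg\zero$.

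We claim that every Betti degree $\bb$ of $F$ satisfies
\begin{equation}\label{eq:count}
\sum_{q\le t}\dim_\kk H_q(K^\ba)_{\m'+\ba-\bb_J}\le2^{N_J-1}\Pi.
\end{equation}
Consider a test (A), so $\m'=\m_J$, and look at the factor $K_i^{\le a_i}$ in degree $m_i+a_i-b_i$. If $a_i\ge1$ and $b_i=m_i+a_i$, it is $\kk$ in position $0$. Otherwise it has homology only in position $a_i$, of dimension at most
\[\binom{d_i}{a_i}\dim_\kk(S_{\{i\}})_{m_i-b_i}\le2^{N_i}(m_i^++1)^{N_i}.\]
By the K\"unneth formula, homology in a position below $|\ba|$ requires the first alternative for some $l\in J$. Then $m_l<b_l\le w$, and the $l$th factor has dimension one. This gives \eqref{eq:count}.

For a test (B) with index $l$, the only homology is $S_{J\setminus\{l\}}$, taken in degree $\m_J+\beps+d_l\e_l-\bb_J$. It vanishes unless $b_l=m_l+\epsilon_l+d_l$, which forces $m_l<w$. Its dimension is at most $\prod_{i\in J\setminus\{l\}}(m_i^++2)^{N_i}$, and \eqref{eq:count} holds again.

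Write $C$ as the direct sum of a minimal complex $C'$ and an exact one. Then $\rank C'_j=\dim_\kk H_j(C\otimes_T\kk)$. Filtering $C\otimes_T\kk$ by the position in $\GG$ and using \eqref{eq:count}, we obtain
\[\sum_{j\le t}\rank C'_j\le2^{N_J-1}\beta\Pi.\]
Apply Lemma \ref{lem:exact} to $C'$, with $y=D-N_J$. It shows that $F_{(*,\n)}$ passes the test for all $\n\ge v\one$, where $v=2^D\beta w\Pi$.

The number $v$ does not depend on the test. By Proposition \ref{prop:tests}, all these slices are strictly $\m_J$-regular. Finally $v>w\ge\rho_l(F)$ for all $l$, and $v+D\le\Lambda\Pi$. Lemma \ref{lem:slice}(3) completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:cutoff}
Let $F$ have size $(\beta,w)$. For $1\le l\le k$ put
\[u_l=(2^{D+1}\beta w)^{E_l},\qquad E_l=\max_{j\ne l}\prod_{i\ne j,l}d_i.\]
Then $\m\in\Reg(F)$ if and only if $\min(\m,\bu)\in\Reg(F)$. In particular every minimal element of $\Reg(F)$ is at most $\bu$.
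\end{theorem}

\begin{proof}
Given $\m\in\Reg(F)$, it suffices to find $\m'\in\Reg(F)$ with $\m'\le\min(\m,\bu)$. Let $J_0=\{l\mid m_l<w\}$. The degree $w\one$ is regular: it satisfies \eqref{eq:betti}, and $H^0_B(F)_\n=0$ for $\n\ge w\one$ by \eqref{eq:kunneth} and \eqref{eq:ss}. So if $J_0=\emptyset$ we take $\m'=w\one$.

Otherwise choose $j\in J_0$ with $N_j$ minimal. For $J\supseteq J_0$ put
\[U(J)=\Lambda^{\prod_{i\in J\setminus\{j\}}d_i}.\]
Note that $U(J)\le u_l$ for every $l\notin J$. Call $J$ \emph{good} if $\m_J\le\bu_J$ and $\Lambda\,\Pi(\m,J)\le U(J)$. The set $J_0$ is good, because $m_i^++1\le\Lambda$ for $i\in J_0$ and
\[1+\sum_{i\in J_0\setminus\{j\}}N_i\le\prod_{i\in J_0\setminus\{j\}}d_i.\]

Let $J$ be a maximal good set. If $J=[k]$, take $\m'=\m$. If not, let $l\notin J$, so that $m_l\ge w$. Suppose that $m_l<U(J)$. Then $m_l\le u_l$, and
\[\Lambda\,\Pi(\m,J\cup\{l\})=\Lambda\,\Pi(\m,J)(m_l+1)^{N_l}\le U(J)^{d_l}=U(J\cup\{l\}).\]
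This contradicts maximality. Hence $m_l\ge U(J)$ for all $l\notin J$. The vector $\m'=(\m_J,U(J)\one)$ is then at most $\min(\m,\bu)$, and it is regular by Proposition \ref{prop:lift}.
\end{proof}

\begin{corollary}\label{cor:box}
Let $F$ have size $(\beta,w)$, and suppose that $\F\ne0$. Then
\[\Reg(F)=\{\m\in\Reg(F)\mid\zero\le\m\le\bu\}+\NN^k.\]
Moreover, for each $l$, the vector with $l$th coordinate $\varphi_l(F)$ and all other coordinates $2^{D+1}\beta w$ lies in $\Reg(F)$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:cutoff} and Remark \ref{rem:positive}. The second follows from Theorem \ref{thm:outer} and Proposition \ref{prop:lift} with $J=\{l\}$.
\end{proof}

\begin{remark}
A single degree can be tested by computing $H^0_B(F)$ and resolving a truncation of $F/H^0_B(F)$, as in \cite{bcs1}. Corollary \ref{cor:box} turns this test into a procedure that computes all of $\Reg(F)$, with a stopping point known in advance.
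\end{remark}

\section{Sharpness of the exponents}\label{sec:sharp}

In this section we show that no $E_l$ can be lowered. We first reduce the problem to constructing a module with a small presentation that vanishes very late. Counter machines then provide such a module.

\subsection{From cokernels to regularity.}
Let $T=S_{\{2,\dots,k\}}$. Let $\psi:P\to Q$ be a homogeneous map of nonzero finitely generated free $T$-modules, with generators of degrees in $[0,w]^{k-1}$, where $w\geq1$. Put $W=\coker\psi$. Write $P_S=P\otimes_TS$ and $Q_S=Q\otimes_TS$, and define
\[F_\psi=\coker\Big(P_S(-\e_1)\xrightarrow{\ (\psi,\ x_{1,1},\ \dots,\ x_{1,d_1})\ }Q_S(-\e_1)\oplus P_S^{\,d_1}\Big).\]
The map is injective at every point of $X$, so the sheaf of $F_\psi$ is a nonzero vector bundle. Also $H^0_B(F_\psi)=0$, because $H^0_B(S)=H^1_B(S)=0$. Thus $F_\psi$ is torsion-free, of projective dimension at most one, and of size $(\rank Q+(d_1+1)\rank P,\ w)$.

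\begin{lemma}\label{lem:switch}
Let $\p\in\ZZ^{k-1}$. If $(0,\p)\in\Reg(F_\psi)$, then $W_\p=0$. The converse holds if every coordinate of $\p$ exceeds $w+D$.
\end{lemma}

\begin{proof}
Write $F=F_\psi$. We have $(F/\M_1F)_{(1,\n)}=W_\n$ for all $\n$. So the first statement is the test $((0,\p),\e_1)$ of Proposition \ref{prop:tests}.

For the converse take $J=\{1\}$. Each slice $F_{(*,\n)}$ has a free resolution of length one with all shifts at most $1$. Its $\ZZ$-graded regularity is therefore at most $1$, and it is at most $0$ if $W_\n=0$. Since $W$ is generated in degrees at most $\p$ and $W_\p=0$, we have $W_\n=0$ for all $\n\ge\p$.

Let $1\le j\le D+1$ and $(-q)^++|(\p-\n)^+|<j$. Then $\n\ge\p-D\one$, and Lemma \ref{lem:slice}(1) gives $H^j_B(F)_{(q,\n)}=H^j_{B_J}(F_{(*,\n)})_q$. If $\n\ge\p$, then $q\ge1-j$ and the slice is $0$-regular. Otherwise $q\ge2-j$ and the slice is $1$-regular. In both cases the group vanishes.
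\end{proof}

\begin{example}
Let $X=\PP^1\times\PP^1$ and $\gamma\ge4$. Let $\psi:T(-1)^{\gamma+1}\to T^\gamma$ have $x_{2,1}$ on the diagonal and $x_{2,2}$ on the superdiagonal. Its kernel is $T(-\gamma-1)$, so $\dim_\kk W_n=\gamma-n$ for $0\le n\le\gamma$. By Lemma \ref{lem:switch} and Remark \ref{rem:positive}, $(0,\gamma)$ is a minimal element of $\Reg(F_\psi)$. The Betti degrees of $F_\psi$ are $(1,0)$, $(0,1)$ and $(1,1)$ for every $\gamma$. So the Betti degrees alone do not bound the minimal elements.
\end{example}

\subsection{Counter machines.}
Fix an integer $g\ge1$. A \emph{machine with $n$ counters} is a finite directed multigraph $A$ whose vertices, called \emph{states}, include three distinct states $\sIn$, $\sOut$ and $\dagger$. Each edge carries a \emph{step} $\ba\in\ZZ^n$ and a \emph{weight} $\omega\in\ZZ$, with all entries at most $g$ in absolute value. We write $|A|$ for the total number of states and edges.

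Given a \emph{range} $\p\in\NN^n$, a \emph{configuration} is a pair $(v,\bc)$, where $v$ is a state and $\zero\le\bc\le\p$. An edge $v\to v'$ with step $\ba$ induces an edge $(v,\bc)\to(v',\bc+\ba)$ of the same weight whenever both ends are configurations. Paths may traverse edges in either direction. Configurations with state $\dagger$ are called \emph{dead}.

\begin{defn}
The machine $A$ is a \emph{timer of length $L\ge1$ for $\p$} if there are a set $V$ of \emph{live} configurations and a \emph{height} function $h:V\to\{0,\dots,L\}$ with the following properties.
\begin{enumerate}
\item[(T1)] $V$ is a union of connected components. Along each edge in $V$, the height increases by the weight.
\item[(T2)] The live configurations with state $\sIn$, $\sOut$ or $\dagger$ are exactly $(\sIn,\zero)$ and $(\sOut,\zero)$. Their heights are $0$ and $L$.
\item[(T3)] Each $\xi\in V$ is joined to $(\sIn,\zero)$ by a path of heights at most $h(\xi)$, and to $(\sOut,\zero)$ by a path of heights at least $h(\xi)$.
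\item[(T4)] Each $\xi\notin V$ is joined to a dead configuration by edges of weight zero.
\end{enumerate}
\end{defn}

There are two ways of adding a counter to $A$. In $\overline A$, an edge with step $\ba$ and weight $\omega$ receives step $(\ba,0)$ and weight $\omega$. In $\widehat A$, it receives step $(\ba,\omega)$ and weight $0$. We write configurations of either machine as $(\xi,c)$, where $\xi$ is a configuration of $A$.

\begin{lemma}\label{lem:offset}
Let $A$ be a timer of length $L$ for $\p$, and consider $\widehat A$ with range $(\p,q)$.
\begin{enumerate}
\item If $\xi\notin V$, then $(\xi,c)$ is joined to a dead configuration.
\item The configurations $(\xi,c)$ with $\xi\in V$ form a union of components. On each of these the \emph{offset} $o=c-h(\xi)$ is constant.
\item Let $\xi\in V$. If $o\ge0$, then $(\xi,c)$ is joined to $(\sIn,\zero,o)$. If $o+L\le q$, then $(\xi,c)$ is joined to $(\sOut,\zero,o+L)$.
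\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from (T4) and (T1). For (3), lift the two paths of (T3). The last counter stays in $[o,c]$ along the first and in $[c,o+L]$ along the second.
\end{proof}

\begin{lemma}\label{lem:product}
Let $A$ and $A'$ be timers for $\p$, of lengths $L$ and $L'$.
\begin{enumerate}
\item For every $q\ge0$ there is a timer $A''$ of length $L$ for $(\p,q)$ with $|A''|\le2|A|$.
\item There is a timer $A''$ of length $(L+1)L'$ for $(\p,L)$ with $|A''|\le3|A|+|A'|+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\e$ be the unit vector of the new counter. For (1), add to $\overline A$ an edge from each state to $\dagger$ with step $-\e$ and weight $0$. The live set is $V\times\{0\}$, with the old heights.

For (2), we use $A$ to fill the new counter, run $A'$ once for each of its values, and use $A$ twice more to check that it is empty. Take states $\sIn,\su,\su',\sv,\sOut,\dagger$. Attach four machines as in the table, identifying all their dead states with $\dagger$. The second column says where the states $\sIn$ and $\sOut$ of each copy are attached. The last two columns define the live configurations $(\xi,c)$ and their heights. Here $V'$ and $h'$ belong to $A'$.
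\[
\begin{array}{c|c|l|l}
\text{copy}&\text{ends}&\text{live when}&\text{height}\\ \hline
A_1=\widehat A&\sIn,\ \su&\xi\in V,\ o\le0&-oL'\\
\overline{A'}&\su,\ \su'&\xi\in V'&(L-c)L'+h'(\xi)\\
A_2=\widehat A&\su',\ \sv&\xi\in V,\ o\ge0&(L+1-o)L'\\
A_3=\widehat A&\sOut,\ \sv&\xi\in V,\ o=0&(L+1)L'
\end{array}
\]
Add four edges of weight zero. The edges $\su'\to\su$, $\sIn\to\dagger$ and $\sOut\to\dagger$ have step $-\e$. The edge $\sv\to\dagger$ has step $\e$.

The rows of the table agree at shared states. The live configurations at the six named states are:
\begin{itemize}
\item $(\sIn,\zero,0)$, of height $0$;
\item $(\su,\zero,c)$ and $(\su',\zero,c)$ for $0\le c\le L$, of heights $(L-c)L'$ and $(L+1-c)L'$;
\item $(\sv,\zero,L)$ and $(\sOut,\zero,0)$, of height $(L+1)L'$.
\end{itemize}
This gives (T2). The edge $\su'\to\su$ preserves liveness and height, and the other three new edges meet no live configuration. Together with (T1) for $A'$ and Lemma \ref{lem:offset}(2), this gives (T1).

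For (T4), configurations with $\xi\notin V$, or $\xi\notin V'$ in $\overline{A'}$, reach $\dagger$ inside their copy along edges of weight zero. Any other configuration that is not live has $o>0$ in $A_1$ or $A_3$, or has $o<0$ in $A_2$ or $A_3$. By Lemma \ref{lem:offset}(3), it is joined to $(\sIn,\zero,o)$ or $(\sOut,\zero,o)$ in the first case, and to $(\sv,\zero,o+L)$ in the second. One of the new edges then leads to $\dagger$. All these edges have weight zero.

For (T3), Lemma \ref{lem:offset}(3) joins each live configuration of $A_1$, at constant height, to $(\su,\zero,o+L)$. Likewise it joins each one of $A_2$ to $(\su',\zero,o)$, and each one of $A_3$ through $(\sv,\zero,L)$ to $(\su',\zero,0)$. In particular $(\sIn,\zero,0)$ is joined to $(\su,\zero,L)$, and $(\sOut,\zero,0)$ to $(\su',\zero,0)$, at constant height. So it suffices to treat a live configuration $(\xi,c)$ of $\overline{A'}$. By (T3) for $A'$, it is joined to
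\[(\su,\zero,c),\ (\su',\zero,c+1),\ (\su,\zero,c+1),\ \dots,\ (\su,\zero,L)\]
in turn without exceeding its height. It is also joined to
\[(\su',\zero,c),\ (\su,\zero,c-1),\ (\su',\zero,c-1),\ \dots,\ (\su',\zero,0)\]
in turn without dropping below its height.
\end{proof}

\begin{corollary}\label{cor:timer}
Let $\gamma\ge1$. Define $L_2=\gamma g$ and $L_{i+1}=L_i(L_i+1)^{N_i}$ for $2\le i<k$. There is a timer $A$ of length $L_k$, with $|A|\le5^D(2\gamma+2)$, that has $N_i$ counters of range $L_i$ for each $2\le i<k$.
\end{corollary}

\begin{proof}
A path of $\gamma$ edges of weight $g$ from $\sIn$ to $\sOut$, together with an isolated state $\dagger$, is a timer of length $L_2$ without counters. Given a timer of length $L_i$, add $N_i$ counters of range $L_i$ one at a time. Lemma \ref{lem:product}(1) keeps a timer of length $L_i$ available at each step. Using it as $A$ in Lemma \ref{lem:product}(2) multiplies the length of the current timer by $L_i+1$. Each step multiplies the larger number of states and edges by at most $5$.
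\end{proof}

\subsection{Modules with distant minimal elements.}
We now encode the timer by binomials.

\begin{theorem}\label{thm:sharp}
There are constants $c>0$ and $C$, depending only on $X$, with the following property. For every $l$ and all integers $\beta,w\ge C$, there is a torsion-free module $F$ of projective dimension one and size $(\beta,w)$ such that $\Reg(F)$ has a minimal element $\m$ with
\[m_l\ge c\,(\beta w)^{E_l}.\]
\end{theorem}

\begin{proof}
Renumber the factors so that $l=k$ and $E_k=d_2\cdots d_{k-1}$. Let $\gamma\ge4$ and $g\ge1$ be integers, to be chosen later. Let $A$ be the timer of Corollary \ref{cor:timer}, and put $L=L_k$. Then $L\ge(\gamma g)^{E_k}$.

\emph{Step 1: the final machine.} Add to $\widehat A$ a further $N_k-1$ counters that no edge changes. The resulting machine has $n=N_2+\dots+N_k$ counters, in blocks of sizes $N_2,\dots,N_k$. Give block $i$ the range $L_i$ for $i<k$, and give block $k$ the range $q$. Call a component of the configuration graph \emph{trapped} if it contains no configuration with state $\sIn$, $\sOut$ or $\dagger$.

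If $q=L$, no component is trapped, by Lemma \ref{lem:offset}. If $q=L-g-1$, some component is trapped. Indeed, a path in $A$ from $(\sIn,\zero)$ to $(\sOut,\zero)$ contains a live $\xi$ with $0<h(\xi)\le g$. The component of $(\xi,\zero)$ has offset $o=-h(\xi)$ and contains no dead configuration. The first counter of block $k$ would have value $o<0$ at the state $\sIn$, and value $o+L>q$ at the state $\sOut$. Both are impossible.

\emph{Step 2: a module that counts trapped components.} Grade $\kk[s_1,t_1,\dots,s_n,t_n]$ by $\ZZ^n$, with $s_\nu$ and $t_\nu$ of degree $\e_\nu$. Let $R$ be the subring spanned by the monomials whose degree is constant on each block. It is $\ZZ^{k-1}$-graded, and it is the tensor product of the Segre rings of the varieties $(\PP^1)^{N_i}$.

Take the free $R$-module with a generator $\varepsilon_v$ of degree $\zero$ for each state $v$. Let $W$ be its quotient by $\varepsilon_{\sIn}$, $\varepsilon_{\sOut}$, $\varepsilon_\dagger$ and the elements
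\begin{equation}\label{eq:relations}
\mu_1\cdots\mu_n\big(s^{\ba^-}t^{\ba^+}\varepsilon_v-s^{\ba^+}t^{\ba^-}\varepsilon_{v'}\big),\qquad\mu_\nu\in\{s_\nu^{\,g-|a_\nu|},\ t_\nu^{\,g-|a_\nu|}\},
\end{equation}
for each edge $v\to v'$ with step $\ba=\ba^+-\ba^-$. There are at most $2^n$ such elements for each edge, all of degree $g\one$.

Fix a degree in $\ZZ^{k-1}$ that is at least $2g\one$, and let $\q\in\NN^n$ be the corresponding range. In this degree the free module has the basis $s^{\bc}t^{\q-\bc}\varepsilon_v$, indexed by configurations. The edges between configurations correspond to the monomial multiples of the binomials in parentheses in \eqref{eq:relations}. Each multiplier has degree at least $2(g-|a_\nu|)$ in $s_\nu,t_\nu$, so it is divisible by one of the products $\mu_1\cdots\mu_n$, with quotient in $R$. Hence the dimension of $W$ in this degree is the number of trapped components. Put $\p=(L_2,\dots,L_k)$. Since $L-g-1\ge2g$, Step 1 gives
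\begin{equation}\label{eq:W}
W_\p=0,\qquad W_{(L_2,\dots,L_{k-1},\,L-g-1)}\ne0.
\end{equation}

\emph{Step 3: passage to $T$.} Map $T=S_{\{2,\dots,k\}}$ to $R$ by sending the variables of the $i$th block to the $N_i+1$ coefficients of the polynomial $\prod_\nu(s_\nu+t_\nu z)$ in $z$. Here $\nu$ runs over the counters of block $i$. These coefficients have no common zero on $(\PP^1)^{N_i}$, so they form a system of parameters of its Segre ring. That ring is a normal affine semigroup ring, hence Cohen--Macaulay by Hochster's theorem \cite{ho}. Therefore $R$ is a graded free $T$-module of finite rank, and it does not depend on $\gamma$ or $g$.

It follows that there is an integer $\kappa\ge1$, depending only on $X$, such that $W=\coker(\psi:P\to Q)$ for free $T$-modules $P$ and $Q$ of rank at most $\kappa\gamma$ with generators of degrees in $[0,g+\kappa]^{k-1}$.

\emph{Step 4: conclusion.} Choose $g=w-\kappa$ and $\gamma=\lfloor\beta/((d_1+2)\kappa)\rfloor$. For $C$ large we have $g\ge w/2$ and $\gamma\ge\kappa+D+2$. The module $F=F_\psi$ has size $(\beta,w)$, and every coordinate of $\p$ is at least $\gamma g>w+D$. By Lemma \ref{lem:switch} and \eqref{eq:W},
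\[(0,\p)\in\Reg(F),\qquad(0,\p)-(g+1)\e_k\notin\Reg(F).\]
By Remark \ref{rem:positive} there is a minimal element $\m\le(0,\p)$. It satisfies
\[m_k\ge L-g\ge\tfrac12(\gamma g)^{E_k}\ge c\,(\beta w)^{E_k}\]
for a constant $c>0$ depending only on $X$. Finally $m_k>w$, so $F$ is not free.
\end{proof}

Theorems \ref{thm:cutoff} and \ref{thm:sharp} together determine the order of growth.

\begin{corollary}
Let $\mu_l(\beta,w)$ be the largest $l$th coordinate of a minimal element of $\Reg(F)$, over all $F$ of size $(\beta,w)$. For all $\beta,w\ge C$,
\[c\,(\beta w)^{E_l}\ \le\ \mu_l(\beta,w)\ \le\ (2^{D+1}\beta w)^{E_l}.\]
In particular $\mu_l(\beta,w)$ has order $\beta w$ on $\PP^{N_1}\times\PP^{N_2}$, and order $(\beta w)^{2^{k-2}}$ on $(\PP^1)^k$.
\end{corollary}

We have not tried to optimize the constants.

\begin{question}
Does $\mu_l(\beta,w)/(\beta w)^{E_l}$ converge as $\beta,w\to\infty$, and if so, to what limit?
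\end{question}

\end{document}
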